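\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\af}{\mathbb{A}}
\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mot}{\mathcal{M}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title{A short proof of the motivic decomposition of a compactified
Merkurjev--Suslin variety}
\author{Claude}
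\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Semenov's decomposition of the Chow motive
of a twisted hyperplane section of $\Gr(3,6)$. The five Severi--Brauer
summands are split off together, by means of the Segre class of one vector
bundle on $\pl^2\times\pl^2$. The argument works over any field and extends
to integral coefficients.
\end{abstract}

\section{Introduction}

Let $A$ be a central simple algebra of degree $3$ over a field $k$, and let
$c\in k^*$. The Merkurjev--Suslin variety $\{a\in A\mid\Nrd(a)=c\}$ has a
smooth compactification $D$, which is a twisted form of a hyperplane section
of $\Gr(3,6)$. This paper gives a short proof of the decomposition
$$
\Mot(D)\simeq R\oplus\bigoplus_{i=1}^5\Mot(\SB(A))(i),
$$
in which $R$ is a twisted form of $\zz\oplus\zz(4)\oplus\zz(8)$.

The decomposition is due to Semenov (\cite{Se06} Theorem~3.7). He proved it
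in characteristic $0$ with $\zz/3$-coefficients and remarked that it also
holds integrally. His proof describes the Chow ring of the split variety
through the theorems of Bia{\l}ynicki-Birula and Lefschetz, builds five
orthogonal projectors by Schubert calculus, and lifts them to $k$. A variant
based on Pieri's formula appears in \cite{Sh12} Proposition~5.8. Vishik and
Zainoulline \cite{VZ08} obtained a shorter derivation, valid in any
characteristic, from their motivic splitting lemma, a general criterion that
rests on a nilpotence theorem. Another general criterion, for varieties
satisfying the nilpotence principle, is \cite{Zh12} Theorem~3.4. Karpenko
and Merkurjev (\cite{KM14} Theorem~1.1) treated division algebras of any
prime degree, using $K$-cohomology and Rost's work on norm varieties. They
also identified $R$, localized at $3$, with the Rost motive. That finer
statement is not part of the theorem of \cite{Se06}, and we do not prove it.

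From \cite{Se06} we borrow the weights used in Lemma~\ref{cells} and the
idea of multiplying a cycle of codimension $3$ by powers of the hyperplane
class. The new point is to represent that cycle by \emph{two different}
incidence varieties, which meet in a $\pl^3$-bundle over
$\pl^2\times\pl^2$. Every composition we need is then a Segre class of one
vector bundle. Modulo $3$ its total Segre class is $1-\Delta$, where
$\Delta$ is the diagonal. The matrix of compositions is therefore
triangular, as in the classical proof of the projective bundle theorem, and
no multiplication table or orthogonal projectors are required.

Section~\ref{notation} fixes conventions and recalls the standard facts we
use. Section~\ref{decomposition} contains the whole proof for
$\zz/3$-coefficients. In Section~\ref{integral} we pass to integral
coefficients by linear algebra.

Our only tools are Galois descent, the motive of a cellular variety, and
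elementary intersection theory. We use no splitting criterion, Krull--Schmidt
theorem or general nilpotence theorem. The one nilpotence statement needed,
Lemma~\ref{square}, is a dimension count on a surface.

\section{Notation}\label{notation}

\begin{ntt}
The field $k$ is arbitrary. The subscript $s$ denotes extension of scalars
to a separable closure $k_s$. A cycle class or a morphism of motives over
$k_s$ is \emph{rational} if it comes from $k$. Chow groups $\CH$ have
integral coefficients.
\end{ntt}

\begin{ntt}\label{motives}
We use Chow motives with coefficients in $\Lambda=\zz$ or $\zz/3$
(see \cite{EKM} \S~64), and write $\zz(i)$ for the Tate motives in both
cases. For smooth projective equidimensional varieties $Y$ and $Y'$,
$$
\Hom\bigl(\Mot(Y)(i),\Mot(Y')(j)\bigr)
=\CH_{\dim Y+i-j}(Y\times Y')\otimes\Lambda,
$$
and $\psi\circ\varphi=\pr_{13*}(\pr_{12}^*\varphi\cdot\pr_{23}^*\psi)$.
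Idempotents split in this category. Hence, if $f\colon N\to M$ and
$g\colon M\to N$ are such that $gf$ is invertible, then $N$ is a direct
summand of $M$.
\end{ntt}

\begin{ntt}\label{cellular}
A smooth projective variety is \emph{cellular} if it has a filtration by
closed subsets whose successive differences are affine spaces
$\af^{d_1},\dots,\af^{d_n}$. Its motive is then $\bigoplus_m\zz(d_m)$
(see \cite{EKM} \S~66), and we call $\sum_m t^{d_m}$ its generating function.

Taking Chow groups identifies the category of finite sums of Tate motives
with that of finitely generated graded free $\Lambda$-modules, compatibly
with field extensions. In particular, a direct summand of such a sum is
again a sum of Tate motives, determined by the ranks of its Chow groups.
\end{ntt}

\begin{ntt}\label{segre}
Let $E$ be a vector bundle of rank $r$ on a smooth variety $Y$. Let
$\pi\colon\pl(E)\to Y$ be the bundle of lines in $E$, and let $-\xi$ be the
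first Chern class of its tautological line bundle. Then $\CH(\pl(E))$ is a
free $\CH(Y)$-module with basis $1,\xi,\dots,\xi^{r-1}$, and
$$
\pi_*(\xi^{n})=s_{n-r+1}(E)\qquad(n\ge0).
$$
Here the Segre class $s_m(E)$ is the component of codimension $m$ of
$s(E)=c(E)^{-1}$, and is zero for $m<0$ (see \cite{Ful} 3.1--3.3).
\end{ntt}

\begin{ntt}\label{sb}
Throughout, $A$ is a central simple $k$-algebra of degree $3$, and
$S=\SB(A)$ is the surface of its $3$-dimensional right ideals. We fix an
isomorphism $A_s\simeq\End(V)$. Then $S_s=\pl(V)$, a line $L\subset V$
corresponding to the ideal $\Hom(V,L)$.

Each projection $S\times S\to S$ is a projective bundle. Indeed, the dual of
the tautological bundle of ideals has fibre $L^\vee\otimes V$ at $L$, and
the lines in this fibre correspond canonically to the lines in $V$.
\end{ntt}

\begin{lem}\label{square}
If $\varphi,\psi\in\CH(S\times S)$ vanish over $k_s$, then
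$\psi\circ\varphi=0$.
\end{lem}
\begin{proof}
Expand $\varphi$ in the basis of \ref{segre} for the second projection, and
$\psi$ in the basis for the first projection. The coefficients
$\varphi_m,\psi_n\in\CH(S)$ vanish over $k_s$. Extension of scalars is
injective on $\CH^0(S)$ and, by Hilbert's Theorem~90, on $\Pic(S)$. So these
coefficients lie in $\CH^2(S)$. Every term of
$\pr_{12}^*\varphi\cdot\pr_{23}^*\psi$ is thus a multiple of the pull-back,
from the middle factor, of some $\varphi_m\psi_n\in\CH^4(S)=0$.
\end{proof}

\section{Motivic decomposition}\label{decomposition}

\begin{dfn}
View a pair $(\alpha,\beta)\in A_s\oplus A_s$ as a linear map
$V\oplus V\to V$, or as a $3\times6$ matrix. Let $X$ be the twisted form of
$\Gr(3,6)$ which descends from
$$
X_s=\{(\alpha,\beta)\mid\rk(\alpha,\beta)=3\}/\GL_1(A_s),
$$
the group acting on the left. For $c\in k^*$ let $D=D(A,c)\subset X$ be the
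divisor with equation $\Nrd(\alpha)=c\Nrd(\beta)$.
\end{dfn}

\begin{lem}\label{cells}
The variety $D$ is smooth of dimension $8$. If $A$ is split, then $D$ is
cellular with generating function
$$
(1+t^4+t^8)+(t+t^2+t^3+t^4+t^5)(1+t+t^2).
$$
\end{lem}
\begin{proof}
We may assume $A=\M_3(k)$. We intersect $D$ with the Schubert cells for a
suitable order of the columns. Label the columns of $\alpha$ by
$T_\alpha=\{-3,1,2\}$ and those of $\beta$ by $T_\beta=\{-2,-1,3\}$. For a
set $T$ of three labels let $w(T)$ be their sum, so that
$w(T_\alpha)=w(T_\beta)=0$.

The matrices whose columns in $T$ form the identity matrix give a chart
$W_T\simeq\af^9$ of $X$. Its coordinates are the other entries $u_{ab}$,
with $a\in T$ and $b\notin T$. Give $u_{ab}$ the weight $a-b\ne0$. The
Schubert cell $C_T\subset W_T$ is defined by the vanishing of the
coordinates of negative weight. The equation $q=\det\alpha-c\det\beta$ of
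$D$ is homogeneous of weight $w(T)$ on $W_T$.

If $T=T_\alpha$ or $T_\beta$, then $q$ has weight $0$, so it is constant on
$C_T$. It is nonzero at the origin, so $D\cap C_T=\emptyset$. Thus the other
$18$ charts cover $D$.

Any other $T$ has exactly two labels in common with one of $T_\alpha$,
$T_\beta$. The corresponding determinant is, up to sign, a coordinate $u$,
which does not occur in the other determinant. Solving $q=0$ for $u$ gives
$D\cap W_T\simeq\af^8$. Hence $D$ is smooth. Moreover, $u$ has weight
$w(T)$, and there are two cases.
\begin{itemize}
\item If $w(T)<0$, then $q$ vanishes on $C_T$ by homogeneity, so
$D\cap C_T=C_T$.
\item If $w(T)>0$, then $u$ is a coordinate on $C_T$, so $D\cap C_T$ is an
affine space of dimension $\dim C_T-1$.
\end{itemize}
The Schubert filtration of $X$ therefore induces a cellular filtration of
$D$.

The sets with $w(T)<0$ are the following nine.
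$$
\begin{array}{c|c|c}
T & b & \dim C_T\\ \hline
\{-3,-2,b\} & -1,1,2,3 & 0,1,2,3\\
\{-3,-1,b\} & 1,2,3 & 2,3,4\\
\{-2,-1,b\} & 1,2 & 3,4
\end{array}
$$
The sets with $w(T)>0$ are their negatives, and
$\dim C_{-T}=9-\dim C_T$. So each dimension $d$ in the table contributes
$t^d+t^{8-d}$. The total is
$1+t+2t^2+3t^3+4t^4+3t^5+2t^6+t^7+t^8$, which is the stated polynomial.
\end{proof}

\begin{ntt}\label{corr}
Consider the incidence varieties
$$
Z_1=\{(I,(\alpha,\beta))\mid\alpha I=0\}\subset S\times X,\qquad
Z_2=\{((\alpha,\beta),I)\mid\beta I=0\}\subset X\times S.
$$
They are defined over $k$, because both conditions are invariant under
$\GL_1(A_s)$ and under the Galois group.

Identify $X_s$ with $\Gr(3,V\oplus V)$ by sending $(\alpha,\beta)$ to its
kernel $U$. For $I=\Hom(V,L)$ the two conditions read $L\oplus0\subset U$
and $0\oplus L\subset U$. So over $k_s$ both $Z_1$ and $Z_2$ are
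$\Gr(2,5)$-bundles over $\pl(V)$, and they have codimension $3$.

Put $h=[D]\in\CH^1(X)$. Over $k_s$ this is the Pl\"ucker hyperplane class
$-c_1(\det U)$. We also write $h$ for its pull-backs. For $1\le i,j\le5$ set
\begin{align*}
f_i&=\bigl([Z_1]\cdot h^{5-i}\bigr)|_{S\times D}\in\CH_{2+i}(S\times D),\\
g_j&=\bigl([Z_2]\cdot h^{j-1}\bigr)|_{D\times S}\in\CH_{8-j}(D\times S).
\end{align*}
With $N=\bigoplus_{i=1}^5\Mot(S)(i)$, these cycles are the components of
morphisms of integral motives over $k$
$$
f\colon N\to\Mot(D),\qquad g\colon\Mot(D)\to N.
$$
\end{ntt}

\begin{lem}\label{key}
Let $\Delta\in\CH^2(S_s\times S_s)$ be the class of the diagonal. Modulo
$3$,
$$
(g_j\circ f_i)_s\equiv
\begin{cases}
-\Delta&\text{if } j=i,\\
[S_s\times S_s]&\text{if } j=i-2,\\
0&\text{otherwise.}
\end{cases}
$$
Consequently $(g_sf_s+1)^3\equiv0\pmod3$.
\end{lem}
\begin{proof}
We work over $k_s$. In $S\times X\times S$, the scheme-theoretic
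intersection of $Z_1\times S$ and $S\times Z_2$ is
$$
P=\{(L_1,U,L_2)\mid L_1\oplus L_2\subset U\}.
$$
To give such a $U$ is to give the line $U/(L_1\oplus L_2)$ in
$V/L_1\oplus V/L_2$. Hence the projection $\pi\colon P\to S\times S$ is a
$\pl^3$-bundle. In particular, $P$ is smooth of the expected codimension
$13-7=6$, and so $[Z_1\times S]\cdot[S\times Z_2]=[P]$.

Twisting by a line bundle, we write $P=\pl(E)$ with
$$
E=(V/L_1\oplus V/L_2)\otimes L_1\otimes L_2.
$$
The tautological line bundle of $\pl(E)$ is
$\bigl(U/(L_1\oplus L_2)\bigr)\otimes L_1\otimes L_2=\det U$. Thus the class
$\xi$ of \ref{segre} is $h$.

Restricting a class on $S\times X\times S$ to $S\times D\times S$ and
pushing it forward again multiplies it by $h$. Therefore
\begin{equation}\label{comp}
g_j\circ f_i=\pr_{13*}\bigl([P]\cdot h^{5-i}\cdot h^{j-1}\cdot h\bigr)
=\pi_*(h^{5+j-i})=s_{2+j-i}(E).
\end{equation}

Let $x=-c_1(L_1)$ and $y=-c_1(L_2)$, so that $x^3=y^3=0$ and
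$\Delta=x^2+xy+y^2$. The bundle $E$ is the quotient of
$(L_1\otimes L_2)^{\oplus6}$ by $(L_1\oplus L_2)\otimes L_1\otimes L_2$.
Since $(1-x-y)^3\equiv1\pmod 3$, we get
\begin{equation}\label{total}
s(E)=\frac{(1-2x-y)(1-x-2y)}{(1-x-y)^6}
\equiv1-(x-y)^2\equiv1-\Delta\pmod3.
\end{equation}
Formulas \eqref{comp} and \eqref{total} give the first assertion. It shows
that, modulo $3$, the endomorphism $g_sf_s+1$ lowers the index of a summand
of $N_s$ by $2$. The indices run from $1$ to $5$, so its cube is zero.
\end{proof}

\begin{thm}\label{mainthm}
For every field $k$, every central simple $k$-algebra $A$ of degree $3$ and
every $c\in k^*$, the motive of $D=D(A,c)$ with $\zz/3$-coefficients
decomposes as
$$
\Mot(D)\simeq R\oplus\bigoplus_{i=1}^5\Mot(\SB(A))(i),
\qquad R_s\simeq\zz\oplus\zz(4)\oplus\zz(8).
$$
\end{thm}
\begin{proof}
Let $\chi\in\zz[t]$ be the characteristic polynomial of $g_sf_s$ on
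$\CH(N_s)\simeq\zz^{15}$. By the Cayley--Hamilton theorem and
\ref{cellular}, the integral endomorphism $\chi(gf)$ of $N$ vanishes over
$k_s$. Lemma~\ref{square}, applied to its matrix entries, gives
$\chi(gf)^2=0$ over $k$.

By Lemma~\ref{key} we have $\chi\equiv(t+1)^{15}\pmod3$. So with
$\zz/3$-coefficients $(gf+1)^{30}=0$, and $gf$ is invertible. By
\ref{motives}, $\Mot(D)\simeq R\oplus N$ for some motive $R$.

The generating function of $N_s$ is $(t+\dots+t^5)(1+t+t^2)$. By
Lemma~\ref{cells} and \ref{cellular}, the motive $R_s$ is the sum of Tate
motives with generating function $1+t^4+t^8$.
\end{proof}

\begin{rem}
Over $k_s$ both $[Z_1]$ and $[Z_2]$ equal
$c_3\bigl(L^\vee\otimes((V\oplus V)/U)\bigr)$. This class restricts to the
cycle $r$ of \cite{Se06}, whose rationality is obtained there from a Segre
embedding, following \cite{CPSZ}. As a check on \eqref{comp}, the integral
expansion of \eqref{total} is
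$$
s(E)=1+3(x+y)+(5x^2+11xy+5y^2)+21(x^2y+xy^2)+42x^2y^2,
$$
and its last coefficient is the degree of $\Gr(3,6)$.
\end{rem}

\section{Integral coefficients}\label{integral}

We now remove the reduction modulo $3$.

\begin{thm}\label{intthm}
Theorem~\ref{mainthm} also holds with $\zz$-coefficients.
\end{thm}

The proof corrects $f$ and $g$ by multiples of $3$, in the spirit of the
lifting results of \cite{PSZ} \S~2. A standard transfer argument shows that
such corrections are rational.

\begin{lem}\label{transfer}
For every $\gamma\in\CH(S_s\times D_s)$ the class $3\gamma$ is rational.
\end{lem}
\begin{proof}
We first show that $\Gal(k_s/k)$ acts trivially on this group. By the
Skolem--Noether theorem, an element $\sigma$ acts on $A_s\simeq\M_3(k_s)$
entrywise, followed by conjugation by some $a\in\GL_3(k_s)$. On
$S_s\times D_s$ the entrywise action is the Galois action of the $k$-variety
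$\pl^2\times D(\M_3(k),c)$. It is trivial on Chow groups, since this variety
is cellular by Lemma~\ref{cells}. Conjugation by $a$ is trivial on Chow
groups too, since $a$ is joined to $1$ in $\GL_3$ by an open subset of an
affine line.

Choose a splitting field $K\subset k_s$ of $A$ with $[K:k]$ dividing $3$.
The variety $(S\times D)_K$ is cellular, so $\gamma$ comes from a class over
$K$. The push-forward of that class to $S\times D$ becomes over $k_s$ a sum
of $[K:k]$ conjugates of $\gamma$. This sum equals $[K:k]\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intthm}]
Put $g'=-(gf)^2g$. By Lemma~\ref{key},
$$
g'_sf_s=-(g_sf_s)^3\equiv1\pmod3.
$$
Regard $N_s$ and $\Mot(D_s)$ as graded free abelian groups, as in
\ref{cellular}. Since $f_s$ is injective modulo $3$, in each degree its
Smith normal form has diagonal entries congruent to $\pm1$ modulo $3$.
Replace each entry by the corresponding $\pm1$. This gives a graded
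homomorphism $F\colon N_s\to\Mot(D_s)$ which is congruent to $f_s$ modulo
$3$ and has a graded left inverse $F'$. Set
$$
G=g'_s+(1-g'_sF)F'.
$$
Then $GF=1$ and $G\equiv g'_s\pmod3$.

By Lemma~\ref{transfer}, $F$ and $G$ come from morphisms
$\tilde F\colon N\to\Mot(D)$ and $\tilde G\colon\Mot(D)\to N$ over $k$. By
Lemma~\ref{square} we have $(\tilde G\tilde F-1)^2=0$, so $\tilde G\tilde F$
is invertible. Hence $N$ is a direct summand of the integral motive of $D$.
As before, Lemma~\ref{cells} and \ref{cellular} show that its complement
becomes $\zz\oplus\zz(4)\oplus\zz(8)$ over $k_s$.
\end{proof}

\end{document}
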